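\documentclass[10pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\sU}{\mathscr{U}}

\begin{document}

\title[The Lyapunov exponent of a singular value]{A short proof that the Lyapunov exponent of a single singular value is non-negative}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a one-page proof of the theorem of Levin, Przytycki and Shen that the only singular value $c$ of a holomorphic map $f$ either is attracted by an attracting cycle or has non-negative lower Lyapunov exponent. The proof uses only the theorems of Koebe and the Schwarz lemma. It also gives more: in the second case $|Df^n(c)|\ge \kappa (n+1)^{-3}$ for all $n$, with $\kappa=1$ for unicritical polynomials and exponential maps.
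\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
The derivative of a holomorphic map decays exponentially along any orbit in the basin of an attracting cycle. Levin, Przytycki and Shen~\cite{LPS} proved a converse for the singular orbit of a map $f$ with one singular value $c$: unless $c$ lies in such a basin,
$$\chi_-(f,c):=\liminf_{n\to\infty}\frac1n\log|Df^n(c)|\ge 0.$$
We reprove their theorem in full generality by a much shorter argument, which bounds the decay by a power of $n$. Throughout, an attracting cycle is a cycle in the domain of $f$ whose multiplier has modulus less than $1$. For the two basic families the bound contains no unspecified constant.

\begin{theorem}\label{thm:uni}
Let $f(z)=z^d+c$ with $d\ge2$ and $c\in\C$. If no attracting cycle in $\C$ attracts $c$, then
$$|Df^n(c)|\ge (n+1)^{-3}\quad\text{for all } n\ge 0.$$
\end{theorem}

The exponent $3$ cannot be replaced by any number less than $2$; see Remark~\ref{rem:parabolic}.

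\begin{theorem}\label{thm:exp}
Let $E(z)=ae^z$ with $a\ne0$. If no attracting cycle attracts $0$, then
$$|DE^n(0)|\ge (n+1)^{-3}\quad\text{for all } n\ge 0.$$
\end{theorem}

The general setting is that of~\cite{LPS}. Given open sets $V\subset V'\subset\C$, we say that a holomorphic map $f:V\to V'$ belongs to $\sU_{V,V'}$ if it comes with a point $c\in V'$ and a number $\rho>0$ such that
\begin{enumerate}
\item[(U1)] the restriction $f:V\setminus f^{-1}(c)\to V'\setminus\{c\}$ is an unbranched covering;
\item[(U2)] the orbit of $c$ stays in $V$, and $B(f^n(c),\rho)\subset V'$ for all $n\ge0$.
\end{enumerate}
Here $B(x,R)$ is the open disk with center $x$ and radius $R$. In~\cite{LPS} the point $c$ is also required to be unique, which we shall not need.

\begin{theorem}\label{thm:main}
Let $f\in\sU_{V,V'}$, and suppose that $c$ is not in the basin of an attracting cycle. Then there is $\kappa>0$ such that
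\begin{equation}\label{eq:main}
|Df^n(c)|\ge\kappa\,(n+1)^{-3}\quad\text{for all } n\ge0.
\end{equation}
In particular, $\chi_-(f,c)\ge0$. If $V'=\C$, one can take $\kappa=1$.
\end{theorem}

The inequality $\chi_-(f,c)\ge0$ is Theorem~1.3 of~\cite{LPS}. Theorems~\ref{thm:uni} and~\ref{thm:exp} are the cases $V=V'=\C$ with singular values $c$ and $0$ respectively, and they imply Theorems~1.1 and~1.2 of~\cite{LPS}. We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and draw some consequences in Section~\ref{sec:appl}.

\subsection{On maps with several singular values}
A polynomial with several critical points may have only repelling cycles in $\C$ and yet have a negative lower exponent at a critical value; see~\cite[\S1.2]{LPS} for examples. In our proof the assumption of a single singular value enters through Lemma~\ref{lem:pull}. It ensures that the points which obstruct pulling back a disk lie on the same orbit along which the derivative is being estimated.

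\subsection{On the method of the proof}
The proof in~\cite{LPS} pulls a disk back along the orbit, shrinks it whenever the pullback meets $c$, and bounds the accumulated loss. One lemma treats first entries to a small neighborhood of $c$, using moduli of annuli and a lower bound for return times. A second treats pieces of orbit that avoid this neighborhood, using a packing argument and, for entire maps, Fatou's theorem on the existence of periodic points. A third cuts the orbit into pieces of these two kinds and multiplies the estimates.

From~\cite{LPS} we keep the two basic tools: Koebe's estimates for inverse branches along the orbit, and the fact that a disk mapped compactly into itself contains an attracting periodic point. The rest is replaced by two extremal choices. Write $c_j=f^{j-1}(c)$. We take the first point $c_n$ at which the bound fails, and then the earlier point $c_j$ that minimizes $j^2|c_n-c_j|$. The first choice makes the inverse branch from $c_n$ to $c_j$ expanding. The second makes its domain large compared with $|c_n-c_j|$. This single branch produces an attracting cycle, so the orbit is never decomposed and there are no losses to add up.

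The lemmas of~\cite{LPS} also apply to orbits other than that of $c$, and are used there to study typical points and backward orbits. We do not reprove those further results.

\subsection{Historical remarks}
For S-unimodal interval maps without periodic attractors, the inequality $\chi_-\ge0$ at the critical value is due to Nowicki and Sands~\cite{NS}. Przytycki~\cite{P} proved that invariant measures on the Julia set of a rational map have non-negative exponents. His Lemma~1 is an earlier use of the principle that a very close return near a critical point creates an attracting cycle. Our first extremal choice is a version, with polynomial weights, of the record times behind the lemma of Pliss~\cite{Pl}.

Weinstein~\cite{W} refined the second lemma of~\cite{LPS}. For bounded orbits that stay away from the singular values and are not attracted by an attracting cycle, he obtained lower bounds of the form $\exp(-Cn^{4/5+\varepsilon})$. That result does not cover the orbit of a recurrent singular value. We know of no earlier proof of Theorem~1.3 of~\cite{LPS} other than the original one, and of no earlier polynomial bound in this generality.

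\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We use two classical facts. The first is Koebe's growth theorem together with its limiting case $s=1$, the one-quarter theorem \cite[Theorems~2.6 and~2.3]{D}: if $g$ is univalent on $B(x,R)$ and $0<s\le1$, then
\begin{equation}\label{eq:koebe}
g\bigl(B(x,sR)\bigr)\supset B\Bigl(g(x),\ \frac{s}{(1+s)^2}\,|g'(x)|\,R\Bigr).
\end{equation}
The second follows from the Schwarz lemma: a holomorphic map of a disk into a compact subset of that disk has an attracting fixed point, which attracts the whole disk.

\begin{lemma}\label{lem:close}
Let $g$ be univalent on $B(x,R)$, and suppose that for some $t>0$
$$|g(x)-x|\le t^2R\qquad\text{and}\qquad |g'(x)|>(1+t)^3.$$
Then $x$ lies in the basin of an attracting fixed point of $g^{-1}$.
\end{lemma}

\begin{proof}
Put $s=\min\{t,1\}$ and $\Delta=B(x,sR)$. We have
$$\frac{s}{(1+s)^2}\,(1+t)^3\ge s+t^2.$$
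Indeed, for $t\le 1$ this is an equality, and for $t\ge1$ it follows from the identity $(1+t)^3-4(1+t^2)=(t-1)(t^2+3)$. By~\eqref{eq:koebe}, $g(\Delta)$ therefore contains a disk centered at $g(x)$ of radius greater than $sR+|g(x)-x|$. Hence $\overline\Delta\subset g(\Delta)$, so $g^{-1}$ maps $\Delta$ into the compact set $g^{-1}(\overline\Delta)\subset\Delta$, and the Schwarz lemma applies.
\end{proof}

Now let $f\in\sU_{V,V'}$. For $j\ge1$ write
$$c_j=f^{j-1}(c),\qquad D_j=|Df^{j-1}(c)|,$$
so that $c_1=c$ and $D_1=1$.

\begin{lemma}\label{lem:pull}
Let $1\le k<n$, and let $B\subset V'$ be a disk centered at $c_n$ that contains none of $c_1,\dots,c_k$. Then there is a univalent map $g_k:B\to V$ with $f^k\circ g_k=\mathrm{id}$ and $g_k(c_n)=c_{n-k}$.
\end{lemma}

\begin{proof}
Start with $g_0=\mathrm{id}$. Suppose that $i<k$ and that $g_i:B\to V'$ is holomorphic, with $f^i\circ g_i=\mathrm{id}$ and $g_i(c_n)=c_{n-i}$. Then $g_i$ omits $c$, because $f^i(c)=c_{i+1}\notin B$. By (U1), it lifts to a holomorphic map $g_{i+1}:B\to V$ with $f\circ g_{i+1}=g_i$ and $g_{i+1}(c_n)=c_{n-i-1}$. The last map $g_k$ is injective since it has a left inverse.
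\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $V=\C$ and $f$ is injective, then $f(z)=az+b$. Here $|a|\ge1$, since otherwise an attracting fixed point would attract $c$, and so \eqref{eq:main} holds with $\kappa=1$. In all other cases there is $M>0$ such that
\begin{equation}\label{eq:M}
B(c,M)\not\subset V\quad\text{or}\quad f \text{ is not injective on } B(c,M).
\end{equation}
Put $\kappa=\min\{1,\rho/(4M)\}$. If $V'=\C$, then (U2) holds with $\rho=4M$, which gives $\kappa=1$. We must show that $n^3D_n\ge\kappa$ for all $n\ge1$.

Suppose not, and let $n$ be the least index with $n^3D_n<\kappa$. Then $n\ge2$, and
\begin{equation}\label{eq:record}
|Df^{n-j}(c_j)|=\frac{D_n}{D_j}<\Bigl(\frac jn\Bigr)^3\qquad\text{for } 1\le j<n.
\end{equation}
In particular $c_n\ne c_j$ for these $j$, or else $c_j$ would be an attracting periodic point. So the number
$$r=\min\Bigl\{\rho,\ \min_{1\le j<n}j^2|c_n-c_j|\Bigr\}$$
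is positive. For $1\le k<n$, the disk $B_k=B(c_n,r/k^2)$ lies in $V'$ by (U2). It contains none of $c_1,\dots,c_k$, because $|c_n-c_i|\ge r/i^2\ge r/k^2$ for $i\le k$. Let $g_k:B_k\to V$ be the inverse branch of $f^k$ given by Lemma~\ref{lem:pull}.

\smallskip
{\bf Case 1:} $r=j^2|c_n-c_j|$ for some $1\le j<n$. Put $k=n-j$, $t=k/j$ and $R=r/k^2$. Then $g_k$ is univalent on $B(c_n,R)$ and $g_k(c_n)=c_j$. By the choice of $j$ and by~\eqref{eq:record},
$$|g_k(c_n)-c_n|=\frac r{j^2}=t^2R,\qquad |g_k'(c_n)|>\Bigl(\frac nj\Bigr)^3=(1+t)^3.$$
By Lemma~\ref{lem:close}, $c_n$ lies in the basin of an attracting fixed point of $g_k^{-1}=f^k$. Hence $c$ lies in the basin of an attracting cycle, contrary to the hypothesis.

\smallskip
{\bf Case 2:} $r=\rho$. We have $g_{n-1}(c_n)=c$ and $|g_{n-1}'(c_n)|=1/D_n$. By~\eqref{eq:koebe} with $s=1$, the set $g_{n-1}(B_{n-1})\subset V$ contains the disk centered at $c$ of radius
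$$\frac{\rho}{4(n-1)^2D_n}>\frac{\rho}{4\kappa}\ge M.$$
On this set $f^{n-1}$ is injective, and hence so is $f$. This contradicts~\eqref{eq:M}.
\end{proof}

\section{Some consequences and remarks}\label{sec:appl}

In the two basic families, a single small derivative is enough to detect an attracting cycle.

\begin{coro}\label{cor:test}
Let $f(z)=z^d+c$ with $d\ge2$, or let $f(z)=ae^z$ with $a\ne0$ and $c=0$. The following are equivalent:
\begin{enumerate}
\item[(a)] $c$ lies in the basin of an attracting cycle in $\C$;
\item[(b)] $\chi_-(f,c)<0$;
\item[(c)] $|Df^n(c)|<(n+1)^{-3}$ for at least one $n\ge1$.
\end{enumerate}
\end{coro}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c). By Theorems~\ref{thm:uni} and~\ref{thm:exp}, (c) implies (a).
\end{proof}

The bound passes to rational maps by the reduction used in \cite[Theorem~5.1]{LPS}.

\begin{coro}\label{cor:rat}
Let $F$ be a rational map of degree at least $2$, and let $c$ be a critical value that is not in the basin of an attracting cycle. Let $P$ be the closure of $\{F^n(c):n\ge0\}$, and let $X$ be the union of the corresponding sets for the other critical values. If $P\cap X=\emptyset$, then there is $\kappa>0$ such that, in the spherical metric, $\|DF^n(c)\|\ge\kappa(n+1)^{-3}$ for all $n\ge0$.
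\end{coro}

\begin{proof}
The set $X$ is compact and forward invariant. It is non-empty because $F$ has at least two critical values, so after a rotation of the sphere we may assume that $\infty\in X$. Put $V'=\overline\C\setminus X$ and $V=F^{-1}(V')\subset V'$. Since $P$ is a compact subset of $V$, we have $F\in\sU_{V,V'}$, and the spherical and Euclidean metrics are comparable on $P$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}\label{rem:parabolic}
For $f(z)=z^2+1/4$, the orbit of $c=1/4$ converges to the parabolic fixed point $1/2$. The numbers $x_j=1/2-c_j$ satisfy $x_1=1/4$ and $x_{j+1}=x_j(1-x_j)$. Thus $1/x_{j+1}\ge 1/x_j+1$, so $0<x_j\le1/(j+3)$. Also $0<f'(c_j)=1-2x_j\le(x_{j+1}/x_j)^2$. Taking the product over $1\le j\le n$ gives
$$|Df^n(c)|\le 16\,x_{n+1}^2\le\frac{16}{(n+4)^2}.$$
So the optimal exponent in~\eqref{eq:main} lies between $2$ and $3$. We do not know whether it equals $2$.
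\end{remark}

\end{document}
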